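\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\cal X}}
\newcommand{\LL}{{\cal L}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{Selfdual variational resolutions for nonlinear evolutions:\\
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
A variational principle of Ghoussoub and Moameni asserts that functionals of the form
\[
I(u)=\int_0^T\Big[L(t,u,\dot u+\Lambda u)+\pr{\Lambda u}{u}\Big]\,dt
+\ell\Big(u(0)-u(T),\frac{u(0)+u(T)}{2}\Big)
\]
attain the minimum value zero when $L$ and $\ell$ are anti-selfdual Lagrangians, $\Lambda$ is a regular
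operator on path space, and, besides growth and coercivity assumptions, one of two conditions (A), (B) holds.
We give a proof consisting of one application of Ky Fan's inequality, one application of Fenchel duality,
and one weak limit. Neither the Lagrangians nor the time derivative are regularized. This yields
case (B) in full, under weaker hypotheses. Case (A) is false as stated, as we show by a scalar
example. We prove it under a restriction on the growth of $\pr{\Lambda u}{u}$ whose exponent
cannot be improved in general, and which is void for the Navier-Stokes nonlinearity.

\section{Introduction}

This paper concerns the main result of Ghoussoub and Moameni \cite[Theorem 3.1]{GM}, which extends the
nonlinear selfdual principle of \cite{G3} to evolutions such as the Navier-Stokes equations.
Statements from \cite{GM} are quoted and numbered as in the arXiv version of February 2007; we have not
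compared them with the wording of the journal version. The general theory is described in \cite{Gbook}.

We begin with the terminology. A proper convex lower semi-continuous function
$L:X\times X^*\to\R\cup\{+\infty\}$, with $X$ a real reflexive Banach space, is an
{\it anti-selfdual (ASD) Lagrangian} if $L^*(f,x)=L(-x,-f)$, that is, if
\begin{equation}\label{asd}
L(x,f)=\sup\{-\pr{f}{y}-\pr{g}{x}-L(y,g);\ y\in X,\ g\in X^*\}.
\end{equation}
The choices $(y,g)=(x,f)$ and $(y,g)=(0,0)$ give
\begin{equation}\label{basic}
L(x,f)+\pr{f}{x}\ge 0\qquad\hbox{and}\qquad L(x,f)\ge -L(0,0).
\end{equation}
The vector field of $L$ is $\bar\partial L(x)=\{\sigma\in X^*;\ L(x,-\sigma)=\pr{\sigma}{x}\}$.

Fix an evolution triple $X\subset H\subset X^*$, write $(\cdot,\cdot)$ for the scalar product of $H$,
and let $1<p<\infty$ and $q=\frac{p}{p-1}$. The path spaces are
\[
V=L^p(0,T;X),\qquad V^*=L^q(0,T;X^*),\qquad \X=\{u\in V;\ \dot u\in V^*\}.
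\]
For paths, $\|\cdot\|$ is the norm of $V$ or $V^*$, and $\pr{\cdot}{\cdot}$ is the pairing between them.
The space $\X$ is reflexive for the norm $\|u\|_\X=\|u\|+\|\dot u\|$. As in \cite{GM}, the duality map
$J$ of $X$ is taken to be single-valued. We set $J_pu(t)=\|u(t)\|_X^{p-2}Ju(t)$. By the equality case of Young's
inequality, $J_pu$ is the only subgradient of $\frac1p\|\cdot\|^p$ at $u\in V$, and
$\pr{J_pu}{u}=\|u\|^p$, $\|J_pu\|=\|u\|^{p-1}$.

A {\it time-dependent ASD Lagrangian} is a measurable family $L(t,\cdot,\cdot)$ of ASD Lagrangians on
$X\times X^*$ for which the Legendre transform commutes with integration in $t$, so that
\[
\LL(u,f)=\int_0^TL(t,u(t),f(t))\,dt
\]
is ASD on $V\times V^*$. For separable $X$ the commutation is automatic: by Rockafellar's theorem \cite{R},
it holds whenever $L$ is Lebesgue-Borel measurable and $\LL$ is finite at some point. For general $X$ it is the
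measurability convention implicit in \cite{GM}.\footnote{Some such convention is needed. For
$X=H=\ell^2([0,T])$ with its canonical basis $(e_t)$, the Lagrangian $L(t,x,f)=\frac12|x+f-e_t|^2-(x,f)$ and
$\Lambda=0$ lead to the equation $\dot u+u=e_t$, which has no strongly measurable solution.}
Given an ASD Lagrangian $\ell$ on $H\times H$, we write for $u\in\X$
\[
a_u=u(0)-u(T),\qquad b_u=\frac{u(0)+u(T)}{2},\qquad \Phi(u)=\ell(a_u,b_u).
\]
A map $\Lambda:\X\to V^*$ is {\it regular} if $u_n\rightharpoonup u$ in $\X$ implies both
$\Lambda u_n\rightharpoonup\Lambda u$ in $V^*$ and
$\pr{\Lambda u}{u}\le\liminf_n\pr{\Lambda u_n}{u_n}$.

The standing hypotheses of \cite[Theorem 3.1]{GM} are the following.
\begin{itemize}
\item[(H1)] $L$ is a time-dependent ASD Lagrangian, and $\LL(u,0)\le m(\|u\|)$ on $V$, where
$m(s)=C(1+s^r)$ for some $C,r>0$.
\item[(H2)] $\ell$ is an ASD Lagrangian on $H\times H$ with $\ell(0,0)<+\infty$. (By (\ref{basic}) it is then
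bounded below.)
\item[(H3)] $\Lambda$ is regular, and $\|\Lambda u\|\le k\|\dot u\|+w(\|u\|)$ on $\X$, where $0\le k<1$ and
$w$ is nondecreasing.
\end{itemize}

\begin{definition}\label{coer}\rm For $\lambda\ge0$ and $u\in\X$, let
\[
E_\lambda(u)=\LL(u,\dot u+\Lambda u+\lambda J_pu)+\pr{\Lambda u}{u}+\lambda\|u\|^p.
\]
The Lagrangian $L$ is {\it $\Lambda$-coercive} if $E_{1/n}(u_n)\to+\infty$ whenever $\|u_n\|_\X\to+\infty$.
\end{definition}

The functional to be minimized is $I=E_0+\Phi$. Theorem 3.1 of \cite{GM} states that $I$ attains the minimum value
zero if (H1)--(H3) hold, $L$ is $\Lambda$-coercive, and one of the following is satisfied.
\begin{itemize}
\item[(A)] $|\pr{\Lambda u}{u}|\le w(\|u\|)$ for all $u\in\X$.
\item[(B)] Each $\LL(\cdot,f)$ is continuous on $V$, and the elements $\sigma\in\bar\partial\LL(u)$ satisfy
$\|\sigma\|\le w(\|u\|)$ and
\begin{equation}\label{sign}
\pr{\sigma+\Lambda u}{u}\ge-C(1+\|u\|).
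\end{equation}
\end{itemize}
Here is the theorem that we prove.

\begin{theorem}\label{main}
Assume {\rm (H1)--(H3)} and that $L$ is $\Lambda$-coercive. Suppose that for some nondecreasing function
$\omega$ with $\omega(s)=o(s^p)$ as $s\to+\infty$,
\begin{equation}\label{C}
\pr{\sigma+\Lambda u}{u}\ge-\omega(\|u\|)\qquad\hbox{for all $u\in\X$ and $\sigma\in\bar\partial\LL(u)$.}
\end{equation}
Then there is $v\in\X$ such that $I(v)=\inf_\X I=0$ and
\begin{equation}\label{eq}
\left\{\begin{array}{rcl}
-\dot v(t)-\Lambda v(t)&\in&\bar\partial L(t,v(t))\quad\hbox{for a.e. $t\in[0,T]$,}\\[3pt]
-\frac{v(0)+v(T)}{2}&\in&\bar\partial\ell(v(0)-v(T)).
\end{array}\right.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Assume {\rm (H1)--(H3)} and that $L$ is $\Lambda$-coercive. The conclusion of Theorem \ref{main} holds in
each of the following cases:
\begin{enumerate}
\item Condition {\rm (B)} holds, or merely the inequality {\rm (\ref{sign})}.
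\item Condition {\rm (A)} holds with a bound of order $o(s^p)$, or merely
$\pr{\Lambda u}{u}\ge-\omega(\|u\|)$ on $\X$ with $\omega$ as above.
\end{enumerate}
\end{corollary}

Case (B) is thus obtained at full strength. We do not prove case (A) as it is stated in \cite{GM}, because it
is false: Proposition \ref{counter} gives a counterexample with $X=H=\R$, $p=2$ and $w(s)=8(1+s)^2$, which also
applies to \cite[Theorem 1.3]{GM}. The gap in \cite{GM} is at the start of the last part of the proof of Theorem 3.1,
where (\ref{sign}) is used in both cases although it is assumed only in (B). The first part of Corollary
\ref{cor} therefore covers all the situations to which that argument applies. What remains true under (A) with an
arbitrary $w$ is given in Theorem \ref{alt}. For the Navier-Stokes nonlinearity one has $\pr{\Lambda u}{u}=0$, so
the restriction in the second part of Corollary \ref{cor} costs nothing there.

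The proof in \cite{GM} adds an elliptic term in time, adds a coercive operator to $\Lambda$,
regularizes $L$ in each of its variables, and regularizes $\ell$. These approximations are removed by up to
five successive limits, most with their own a priori estimates. It also relies on the Lagrangian calculus of
\cite{G2} and on a lifting theorem from \cite{G3}. We work instead with the original data on the set
$\{\|u\|\le R,\ \|\dot u\|\le S\}$. Ky Fan's inequality gives a constrained solution $u$, and Fenchel duality gives a
dual path $y$, with $u-y$ the multiplier of the constraint on $\dot u$. The point is that $y$ has a derivative,
and that $k<1$ forces $\|\dot y\|<S$ when $S$ is large. The multiplier is then exactly zero. The only limit left
is the one built into Definition \ref{coer}.

Several ingredients are borrowed. The use of Hamiltonians together with Ky Fan's inequality is due to Ghoussoub
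\cite{G3}, and Lemma \ref{bdry} is a form of the boundary computation behind the lifting theorems of \cite{G2,G3}.
Bounds such as (H3), treated by elliptic regularization, go back to Lions \cite[Chapter 3]{Li}.
Localizing a monotone problem to a bounded convex set is a familiar device; see \cite{DF,FP}, and \cite{Mo} for a
variational version. Solving monotone inclusions by Fenchel duality, through a vanishing sum of non-negative
terms, is done in \cite{SZ} and \cite{G6}. What we add is the comparison of $u$ with $y$ in Lemma \ref{key}, which
replaces the regularizations, and the results of Section 4.

\section{Basic properties of the Lagrangians on path space}

We use three classical results.

\medskip\noindent{\bf Ky Fan's inequality} \cite{Fan}. Let $K$ be a nonempty compact convex subset of a Hausdorff
topological vector space. Let $M:K\times K\to[-\infty,+\infty)$ be lower semi-continuous in the first variable and
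concave in the second, with $M(u,u)\le0$ on $K$. Then some $u\in K$ satisfies $M(u,v)\le0$ for all $v\in K$.
(To allow the value $-\infty$, apply the usual quasi-concave statement to $e^M-1$.)

\medskip\noindent{\bf Fenchel-Rockafellar duality} \cite[Chapter III, \S4]{ET}. Let $A:Z\to Y$ be a bounded linear
operator between Banach spaces. Let $G$ and $F$ be convex functions on $Z$ and $Y$ with values in
$\R\cup\{+\infty\}$, both finite at $0$, with $F$ continuous at $0$. If $\gamma=\inf(G+F\circ A)>-\infty$, then
$F^*(\zeta)+G^*(-A^*\zeta)=-\gamma$ for some $\zeta\in Y^*$.

\medskip\noindent{\bf Integration by parts} \cite[Chapter IV]{GGZ}. The space $\X$ embeds continuously in
$C([0,T];H)$, and for $u,v\in\X$,
\begin{equation}\label{green}
\pr{\dot u}{v}+\pr{\dot v}{u}=(u(T),v(T))-(u(0),v(0))=-(a_u,b_v)-(b_u,a_v).
\end{equation}

In particular $\pr{\dot u}{u}=-(a_u,b_u)$. Under (H2), the function $\Phi$ is therefore convex and lower
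semi-continuous on $\X$, finite at $0$, and by (\ref{basic})
\begin{equation}\label{Phi}
\Phi(u)\ge\pr{\dot u}{u}\qquad\hbox{and}\qquad\Phi(u)\ge-\Phi(0).
\end{equation}
Equality in the first of these means that $-b_u\in\bar\partial\ell(a_u)$.

Consider now the Hamiltonian of $\LL$, in the form
\[
h(u,v)=\sup\{-\pr{g}{u}-\LL(v,g);\ g\in V^*\},\qquad u,v\in V.
\]
Taking the supremum in (\ref{asd}) first over $g$, we get
\begin{equation}\label{Lh}
\LL(u,f)=\sup\{h(u,v)-\pr{f}{v};\ v\in V\}.
\end{equation}

\begin{lemma}\label{ham} Under {\rm (H1)}, the following hold.
\begin{enumerate}
\item $h$ is finite, convex and lower semi-continuous in $u$, concave and continuous in $v$, and $h(u,u)\le0$.
\item $\LL(u,f)\ge s\|f\|-m(s)$ for every $s\ge0$.
\item $\bar\partial\LL(u)$ is nonempty for every $u\in V$, and its elements satisfy $\|\sigma\|\le m(\|u\|+1)$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:} (1) Taking $g=0$ in the definition of $h$, and $f=0$ in (\ref{Lh}), gives
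$-m(\|v\|)\le h(u,v)\le m(\|u\|)$. In $u$, the function $h$ is a supremum of continuous affine functions. In $v$, it is a
partial supremum of a jointly concave function. So it is concave, and being locally bounded, it is continuous.
The inequality $h(u,u)\le0$ is (\ref{basic}).

(2) Restrict (\ref{Lh}) to $\|v\|\le s$, where $h(u,v)\ge-m(s)$.

(3) Let $-\sigma$ be a supergradient of $h(u,\cdot)$ at $u$. Then (\ref{Lh}) gives
$\LL(u,-\sigma)=h(u,u)+\pr{\sigma}{u}\le\pr{\sigma}{u}$, so $\sigma\in\bar\partial\LL(u)$ by (\ref{basic}).
For any $\sigma\in\bar\partial\LL(u)$ we have $\LL(u,-\sigma)\le\|\sigma\|\|u\|$, and the bound follows from (2)
with $s=\|u\|+1$. \hfill$\square$

\begin{lemma}\label{bdry} Under {\rm (H2)}, we have for every $(y,e)\in V\times V^*$
\[
\sup_{v\in\X}\big\{\pr{e}{v}+\pr{\dot v}{y}-\Phi(v)\big\}=
\left\{\begin{array}{ll}\Phi(y)&\hbox{if $y\in\X$ and $\dot y=e$,}\\ +\infty&\hbox{otherwise.}\end{array}\right.
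\]
\end{lemma}

\noindent{\bf Proof:} Test with $v(t)=\chi(t)x$, where $\chi\in C_c^\infty(0,T)$ and $x\in X$. These paths can be
multiplied by any real number, and $\Phi(v)=\Phi(0)$. If the supremum is finite, then
$\pr{e}{v}+\pr{\dot v}{y}=0$ for all of them, which says that $y\in\X$ and $\dot y=e$. When $\dot y=e$,
formula (\ref{green}) turns the supremum into
\[
\sup_{v\in\X}\big\{-(b_y,a_v)-(a_y,b_v)-\ell(a_v,b_v)\big\}.
\]
By (\ref{asd}) this equals $\ell(a_y,b_y)$, provided $v\mapsto(v(0),v(T))$ maps $\X$ onto $H\times H$.

To check this classical fact, let $x_0,x_T\in H$. The linear form $v\mapsto(x_T,v(T))-(x_0,v(0))$ is continuous on
$\X$, which is a subspace of $V\times V^*$ via $v\mapsto(v,\dot v)$. By Hahn-Banach it equals
$\pr{g}{v}+\pr{\dot v}{z}$ for some $(z,g)\in V\times V^*$. The same test paths show that $z\in\X$ and $\dot z=g$.
Then (\ref{green}) gives $(z(T)-x_T,v(T))=(z(0)-x_0,v(0))$ for all $v\in\X$. Taking $v$ affine in $t$ and using the density of $X$
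in $H$, we get $z(0)=x_0$ and $z(T)=x_T$. \hfill$\square$

\section{The selfdual variational principle for nonlinear evolutions}

We first solve the problem on a ball of $V$. Given $R>0$ and $\lambda\ge0$, define on $V$
\[
\theta(v)=\frac\lambda p\|v\|^p\quad\hbox{if $\|v\|\le R$,}\qquad\theta(v)=+\infty\quad\hbox{otherwise.}
\]

\begin{lemma}\label{key}
Assume {\rm (H1)--(H3)}, and that for some $\beta\in\R$ we have $\pr{\Lambda u}{u}\ge-\beta$ for all $u\in\X$ with
$\|u\|\le R$. Then there exist $u\in\X$ with $\|u\|\le R$, and $\xi\in\partial\theta(u)$, such that
\begin{equation}\label{ball}
-\dot u-\Lambda u-\xi\in\bar\partial\LL(u)\qquad\hbox{and}\qquad\Phi(u)=\pr{\dot u}{u}.
\end{equation}
\end{lemma}

\noindent{\bf Proof:} Set $c=m(1)+\frac\lambda pR^p+\Phi(0)+\beta$, and fix $S>0$ so large that
\begin{equation}\label{S}
kS+w(R)+c+\frac cR<S.
\end{equation}
The set $K=\{v\in\X;\ \|v\|\le R,\ \|\dot v\|\le S\}$ is convex and weakly compact. On $K\times K$, let
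\[
M(u,v)=\pr{\Lambda u}{u-v}+h(u,v)+\theta(u)-\theta(v)+\pr{\dot v}{u}-\Phi(v).
\]
By Lemma \ref{ham} and (\ref{Phi}), $M$ is concave in $v$ and $M(u,u)\le0$. Since $\Lambda$ is regular, $M$ is
sequentially weakly lower semi-continuous in $u$. By the Eberlein-\v Smulian theorem, it is then weakly lower
semi-continuous on $K$. Ky Fan's inequality yields $u\in K$ with $M(u,v)\le0$ for all $v\in K$.

Keep this $u$ fixed. Define $A:\X\to V\times V\times V^*$ by $Av=(v,v,\dot v)$, and let
\[
G(v)=\Phi(v)+\pr{\Lambda u}{v}-\pr{\dot v}{u},\qquad F(v_1,v_2,g)=-h(u,v_1)+\theta(v_2)+\delta(g),
\]
where $\delta(g)=0$ if $\|g\|\le S$ and $\delta(g)=+\infty$ otherwise. Both functions are convex and finite at $0$, and $F$ is
continuous at $0$. Moreover $G+F\circ A$ equals $\pr{\Lambda u}{u}+\theta(u)-M(u,\cdot)$ on $K$, and $+\infty$ outside $K$.
Fenchel-Rockafellar duality therefore gives $\zeta\in V^*\times V^*\times V$ with
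\[
F^*(\zeta)+G^*(-A^*\zeta)\le-\pr{\Lambda u}{u}-\theta(u).
\]
Write $\zeta=(-f,\xi,u-y)$. Using (\ref{Lh}), we find
\begin{align*}
F^*(\zeta)&=\LL(u,f)+\theta^*(\xi)+S\|u-y\|,\\
G^*(-A^*\zeta)&=\sup_{v\in\X}\big\{\pr{f-\xi-\Lambda u}{v}+\pr{\dot v}{y}-\Phi(v)\big\}.
\end{align*}
The last supremum is finite. So Lemma \ref{bdry} shows that $y\in\X$, that
\begin{equation}\label{y}
\dot y=f-\xi-\Lambda u,
\end{equation}
and that
\begin{equation}\label{star}
\LL(u,f)+\pr{\Lambda u}{u}+\theta(u)+\theta^*(\xi)+\Phi(y)+S\|u-y\|\le0.
\end{equation}

We use (\ref{star}) twice. First, insert in it the lower bounds
\[
\LL(u,f)\ge\|f\|-m(1),\quad\pr{\Lambda u}{u}\ge-\beta,\quad
\theta^*(\xi)\ge R\|\xi\|-\frac\lambda pR^p,\quad\Phi(y)\ge-\Phi(0),
\]
and drop the two remaining terms, which are non-negative. This gives $\|f\|+R\|\xi\|\le c$. Since
$\|\Lambda u\|\le kS+w(R)$, it follows from (\ref{y}) and (\ref{S}) that
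\begin{equation}\label{strict}
\|\dot y\|<S.
\end{equation}
Second, substitute $\Lambda u=f-\xi-\dot y$ in (\ref{star}) to obtain
\begin{align*}
&\big[\LL(u,f)+\pr{f}{u}\big]+\big[\theta(u)+\theta^*(\xi)-\pr{\xi}{u}\big]\\
&\qquad+\big[\Phi(y)-\pr{\dot y}{y}\big]+\big[S\|u-y\|-\pr{\dot y}{u-y}\big]\le0.
\end{align*}
The four brackets are non-negative by (\ref{basic}), Fenchel's inequality, (\ref{Phi}) and (\ref{strict})
respectively, so they all vanish. The last one is at least $(S-\|\dot y\|)\|u-y\|$, hence $y=u$. The other three
now say that $-f\in\bar\partial\LL(u)$, $\xi\in\partial\theta(u)$ and $\Phi(u)=\pr{\dot u}{u}$. Finally
$f=\dot u+\Lambda u+\xi$ by (\ref{y}). \hfill$\square$

\bigskip\noindent{\bf Proof of Theorem \ref{main}:} Fix $n\ge1$, let $\lambda=1/n$, and choose $R>0$ with
$\frac\lambda pR^p>\omega(R)+\Phi(0)$. By (\ref{C}) and Lemma \ref{ham}(3), the hypothesis of Lemma \ref{key} holds
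with $\beta=\omega(R)+R\,m(R+1)$. Let $u_n$ and $\xi$ be given by that lemma, and put
$\sigma=-\dot u_n-\Lambda u_n-\xi\in\bar\partial\LL(u_n)$. Since $\xi\in\partial\theta(u_n)$ and $\theta(0)=0$,
\[
\frac\lambda p\|u_n\|^p\le\pr{\xi}{u_n}=-\pr{\sigma+\Lambda u_n}{u_n}-\Phi(u_n)\le\omega(R)+\Phi(0).
\]
Thus $\|u_n\|<R$, and consequently $\xi=\frac1nJ_pu_n$. Now (\ref{ball}) gives
\begin{equation}\label{En}
E_{1/n}(u_n)+\Phi(u_n)=0.
\end{equation}
In particular $E_{1/n}(u_n)\le\Phi(0)$ for all $n$. As $L$ is $\Lambda$-coercive, $\|u_n\|_\X$ cannot tend to
infinity, so a subsequence converges weakly in $\X$ to some $v$. Along it, $\frac1nJ_pu_n\to0$ in $V^*$. The regularity of
$\Lambda$ and the weak lower semi-continuity of $\LL$ and $\Phi$ allow us to pass to the limit in (\ref{En}), and we
get $I(v)\le0$. On the other hand, for every $u\in\X$,
\begin{equation}\label{I}
I(u)=\int_0^T\Big[L(t,u,\dot u+\Lambda u)+\pr{\dot u+\Lambda u}{u}_{X^*,X}\Big]\,dt
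+\Big[\Phi(u)-\pr{\dot u}{u}\Big],
\end{equation}
and both brackets are non-negative. Hence $I(v)=\inf_\X I=0$. At $v$ the first bracket vanishes for a.e. $t$
and the second vanishes, which is (\ref{eq}). \hfill$\square$

\bigskip\noindent{\bf Proof of Corollary \ref{cor}:} Since $p>1$, inequality (\ref{sign}) is a case of (\ref{C}).
For the second part, any $\sigma\in\bar\partial\LL(u)$ satisfies $\pr{\sigma}{u}=\LL(u,-\sigma)\ge-m(0)$, so that
(\ref{C}) holds with $\omega+m(0)$ in place of $\omega$. \hfill$\square$

\begin{remark}\rm In \cite{GM}, condition (B) is written as though $\bar\partial L$ were single-valued. It makes no
difference whether (\ref{sign}) or (\ref{C}) is required of all elements of $\bar\partial\LL(u)$ or of just one for each $u$,
as Minty's argument shows. Let $\sigma\in\bar\partial\LL(u)$ and $0<s<1$, and let $\sigma_s\in\bar\partial\LL(su)$
satisfy (\ref{C}) at $su$. By (\ref{asd}) the field $\bar\partial\LL$ is monotone, so
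$\pr{\sigma}{u}\ge\pr{\sigma_s}{u}\ge-\pr{\Lambda(su)}{u}-\omega(\|u\|)/s$. Now let $s\to1$.
\end{remark}

\section{The role of condition (A)}

The next example shows that $o(s^p)$ cannot be replaced by $O(s^p)$ in Theorem \ref{main} or in Corollary \ref{cor}.

\begin{proposition}\label{counter}
Let $X=H=\R$, $p=q=2$, $T=\pi$ and $L(t,x,f)=\frac12x^2+\frac12f^2$. Let $P$ be the orthogonal projection of
$L^2(0,\pi)$ onto the span of $1,\sin t,\cos t$, and let $\Lambda u$ be the constant function
\[
\Lambda u=-4N(u),\qquad\hbox{where }N(u)=1+\|Pu\|.
\]
Then {\rm (H1)}, {\rm (H3)} and {\rm (A)} hold with $w(s)=8(1+s)^2$ and any $k\in[0,1)$, and $L$ is
$\Lambda$-coercive. However, for every $\ell$ satisfying {\rm (H2)}, we have $I\ge9$ on $\X$, and {\rm (\ref{eq})} has no solution.
\end{proposition}

\noindent{\bf Proof:} Condition (H1) is clear. As $P$ has finite rank, $\Lambda$ is weak-to-norm continuous and
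$u\mapsto\pr{\Lambda u}{u}$ is weakly continuous. Write $N=N(u)$. Since $\sqrt\pi<2$ and
$|\int_0^\pi u\,dt|\le\sqrt\pi\|Pu\|$,
\[
\|\Lambda u\|\le8N\qquad\hbox{and}\qquad|\pr{\Lambda u}{u}|\le8N^2,
\]
which gives (H3) and (A). For $0\le\lambda\le1$, put $\rho_\lambda=\dot u+\lambda u+\Lambda u$. Integrating by parts, and using
$\|\cos-\lambda\sin\|\le\sqrt\pi$, we get
\[
-\int_0^\pi\rho_\lambda\sin t\,dt=8N+\int_0^\pi u\,(\cos t-\lambda\sin t)\,dt\ge8N-2\|Pu\|\ge6N.
\]
As $\|\sin\|^2<2$, it follows that $\|\rho_\lambda\|^2\ge18N^2$. Therefore
\[
E_\lambda(u)\ge\frac12\|u\|^2+\frac12\|\rho_\lambda\|^2-8N^2\ge\frac12\|u\|^2+\frac1{18}\|\rho_\lambda\|^2.
\]
Together with $\|\dot u\|\le\|\rho_\lambda\|+\|u\|+8(1+\|u\|)$, this shows that $E_\lambda(u)\to+\infty$ as
$\|u\|_\X\to+\infty$, uniformly in $\lambda\in[0,1]$. So $L$ is $\Lambda$-coercive. Yet (\ref{I}) gives
$I(u)\ge\frac12\|\rho_1\|^2\ge9$ for every $u\in\X$. The first line of (\ref{eq}) reads $\rho_1=0$, and so has no
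solution. \hfill$\square$

\medskip
Without any restriction on $w$, condition (A) still yields an alternative of Leray-Schauder type.

\begin{theorem}\label{alt}
Assume {\rm (H1)--(H3)} and {\rm (A)}. Then either the conclusion of Theorem \ref{main} holds, or for every $R>0$
there are $\mu>0$ and $u\in\X$ with $\|u\|=R$ such that
\[
-\dot u-\Lambda u-\mu J_pu\in\bar\partial\LL(u)\qquad\hbox{and}\qquad-b_u\in\bar\partial\ell(a_u).
\]
In particular, case {\rm (A)} of {\rm \cite[Theorem 3.1]{GM}} becomes true if, in Definition \ref{coer}, one requires
$E_{\mu_n}(u_n)\to+\infty$ for every sequence of positive numbers $\mu_n$, and not only for $\mu_n=1/n$.
\end{theorem}

\noindent{\bf Proof:} Apply Lemma \ref{key} with $\lambda=0$ and $\beta=w(R)$. If $\xi=0$ for some $R$, then
$I(u)=0$, and we conclude by (\ref{I}). Otherwise, for each $R$, the relation $\xi\in\partial\theta(u)$ reads
$\pr{\xi}{u}=R\|\xi\|>0$. This forces $\|u\|=R$, and $\xi=\mu J_pu$ with $\mu=\|\xi\|R^{1-p}$. In that case
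$E_\mu(u)=-\Phi(u)\le\Phi(0)$, and taking $R=1,2,\dots$ contradicts the strengthened coercivity condition.
\hfill$\square$

\end{document}
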